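\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\R}{\mathbb R}
\newcommand*{\G}{\mathbb G}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\Cst}{\mathrm C^*}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A structure theorem for quantum groups]{Anyonic Kac algebras and a Takesaki structure theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

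\begin{abstract}
We prove that the continuous core of every locally compact quantum group is a braided quantum group whose canonical trace is both left and right invariant. The braiding is given by two commuting flows, one of which scales the trace. We call such objects anyonic Kac algebras. Conversely, the crossed product of an anyonic Kac algebra by the product of its two flows is a locally compact quantum group. This is a one to one correspondence onto the quantum groups with nontrivial scaling constant, and every locally compact quantum group is a direct factor of one of these. In particular, every quantum group with nontrivial scaling constant is the bosonization of a braided \(\Cst\)-quantum group over~\(\R\).
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Takesaki's structure theorem~\cite{T1973} reduces arbitrary von Neumann algebras to semifinite ones. The crossed product of a von Neumann algebra~\(M\) by a modular group~\(\sigma\) is called its \emph{continuous core}. It carries a canonical trace and a flow that scales this trace, and its crossed product by that flow is \(M\otimes\Bound(L^2(\R))\).

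The theory of quantum groups grew in the opposite direction. For a unimodular Kac algebra~\cite{ES1992}, Haar measure is a single two-sided invariant trace. The \(q\)-deformations forced a larger framework~\cite{MN1994,KV2000,KV2003}. A locally compact quantum group \(\G=(M,\Delta)\) has two Haar weights, two modular groups, a modular element~\(\delta\), a scaling group~\(\tau\) and a scaling constant~\(\nu\). Even the last of these can be nontrivial, as Van Daele~\cite{VD2001} found for Woronowicz's quantum \(az+b\) group~\cite{W2001}. One would like to remove all of this modular data by passing to the core. The obstacle is the identity
\[
 \Delta\circ\sigma_t=(\tau_t\otimes\sigma_t)\circ\Delta .
\]
It says that the modular group does not act by automorphisms of~\(\G\), so there is no evident comultiplication on the core.

A comultiplication that fails to restrict to a subalgebra is familiar from another setting. By Radford~\cite{R1985} and Majid~\cite{M1994}, the kernel of a projection on a Hopf algebra is a \emph{braided} Hopf algebra, from which the original one is rebuilt by bosonization. Roy~\cite{Roy} proved the \(\Cst\)-algebraic form of this correspondence over regular quantum groups, building on~\cite{MRW2017}; see~\cite{KS2015} for the von Neumann algebra level. In all of these results a projection is part of the input, and a general quantum group does not come with one.

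This leads to the following question: can \emph{every} locally compact quantum group be built from a braided quantum group whose Haar measure is a two-sided invariant trace? We show that the answer is yes. The braided quantum groups that occur are of a very simple kind. An \emph{anyonic Kac algebra} with parameter \(\nu\ne1\) consists of a von Neumann algebra~\(N\), a trace~\(\tr\), commuting flows \(\theta\) and~\(\eta\) with
\[
 \tr\circ\theta_t=\nu^t\tr,\qquad \tr\circ\eta_t=\tr,
\]
and a comultiplication \(\Gamma\colon N\to N\boxtimes N\) for which \(\tr\) is left and right invariant. In \(N\boxtimes N\), elements with frequencies \((r,l)\) and \((r',l')\) for the two flows commute up to the phase \(\exp(i(rr'-ll')/\log\nu)\). The axioms contain no modular group, no modular element and no antipode.

\medskip

There are two main results. Theorem~\ref{the:correspondence} says that anyonic Kac algebras with parameter~\(\nu\) are in one to one correspondence with locally compact quantum groups with scaling constant~\(\nu\). One direction takes the centralizer of the left Haar weight, and the other takes the crossed product by \(\theta\eta\). Theorem~\ref{the:core} covers all quantum groups. It says that \emph{the continuous core of any locally compact quantum group~\(\G\), with its canonical trace, is an anyonic Kac algebra}. The corresponding quantum group is the direct product of~\(\G\) with the positive quantum \(ax+b\) group. The von Neumann algebra of the latter is \(\Bound(L^2(\R))\), so it plays exactly the role of the type~I factor in Takesaki's theorem. The braided comultiplication on the core depends on the deformation parameter of this auxiliary factor. We also obtain the following:
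\begin{enumerate}
\item every anyonic Kac algebra has a trace-preserving coinvolution and a Pontrjagin dual;
\item every quantum group with \(\nu\neq1\) has a canonical projection onto~\(\R\), and so is a bosonization in the sense of~\cite{Roy}. The semidirect product form of the examples in~\cite{VD2001,DSSV2025} is therefore forced;
\item every locally compact group~\(G\), unimodular or not, gives a commutative anyonic Kac algebra on \(G\times\R\), and there are anyonic Kac algebras on the hyperfinite \(\mathrm{II}_\infty\) factor.
\end{enumerate}

We now outline the method and the organisation of the article. Section~\ref{sec:prelim} collects the results that we quote. The starting point is the relation \(\sigma_t(\delta)=\nu^t\delta\). If \(\nu\ne1\), it makes \(\sigma\) a dual action. Hence \(M\) is a crossed product of the centralizer \(N=M^\sigma\), and the Haar weight is dual to a trace. In Section~\ref{sec:anyonic} we define \(N\boxtimes N\) and describe it as a fixed point algebra. In Section~\ref{sec:dictionary} we show that a Gaussian unitary carries this algebra onto the subalgebra of \(M\otimes M\) into which \(\Delta\) maps~\(N\). The analytic step is Lemma~\ref{lem:twist}, which determines the effect of such a Gaussian on an invariance condition. It applies on both sides, because the left and right Haar weights are themselves conjugate under a Gaussian function of \(\log\delta\). This is why a single trace is invariant on both sides. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains examples.

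Several of the ideas have antecedents. Recovering the core as the centralizer of a dominant weight goes back to Connes and Takesaki~\cite{CT1977}. For finite-dimensional Hopf algebras, group-like elements that pair nontrivially with characters are a known source of biproduct decompositions, see~\cite{AS1998,Ng2002}; Corollary~\ref{cor:projection} is an analytic counterpart of that device. The change of Haar weights under twisting by a bicharacter was studied by Fima and Vainerman~\cite{FV2009}. The braided tensor product of von Neumann algebras is due to De Commer and Krajczok~\cite{DK2024}, who introduced it with a view to a general theory of braided quantum groups with weights. Transporting invariant weights across a bosonization, as we do in Section~\ref{sec:dictionary}, is a natural part of any such theory. What is new here, to our knowledge, is that the core of an \emph{arbitrary} quantum group is a braided quantum group, and that its Haar measure is a two-sided invariant trace.

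\section{Preliminaries}
\label{sec:prelim}

Von Neumann algebras have separable predual, and \(\otimes\) denotes their spatial tensor product. A \emph{homomorphism} is a normal unital \(^*\)-homomorphism, and a \emph{flow} is a continuous one-parameter group of automorphisms. We write \(\chi\) for the flip, put \(\Ad v(x)=vxv^*\), and use leg numbering. Weights and traces are normal, semifinite and faithful. A positive element is \emph{integrable} if its weight is finite. Our reference for modular theory is~\cite{T2003}.

Let \(\varphi\) be a weight on~\(M\) with modular group~\(\sigma\). For a unitary \(v\in M\) we have \([D(\varphi\circ\Ad v):D\varphi]_t=v^*\sigma_t(v)\). In particular, for \(c>0\),
\begin{equation}
\label{eq:eigen}
 \varphi\circ\Ad v=c\,\varphi
 \iff \sigma_t(v)=c^{it}v\quad\text{for all }t\in\R.
\end{equation}
Suppose that \(h\) is self-adjoint, affiliated with~\(M\), and that \(\sigma_t(h)=h+\kappa t\) with \(\kappa\ne0\). The same formula then gives
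\begin{equation}
\label{eq:gauss}
 [D(\varphi\circ\Ad\gamma):D\varphi]_t=e^{i\kappa t^2/2}e^{ith},
 \qquad\text{where }\gamma:=\exp(ih^2/2\kappa).
\end{equation}

\subsection{Locally compact quantum groups}

A \emph{locally compact quantum group} \(\G=(M,\Delta)\) is a von Neumann algebra with a coassociative injective homomorphism \(\Delta\colon M\to M\otimes M\) that admits a left invariant weight~\(\varphi\) and a right invariant weight~\(\psi\). Left invariance means that \(\varphi((\omega\otimes\Id)\Delta(y))=\omega(1)\varphi(y)\) for all \(\omega\in M_*^+\) and all integrable~\(y\). Right invariance is defined symmetrically.

\begin{theorem}[\cite{KV2000,KV2003}]
\label{the:KV}
The weights \(\varphi\) and~\(\psi\) are unique up to scalars, and their invariance holds on all of~\(M_+\). The slices \((\Id\otimes\omega)\Delta(y)\) span a \(\sigma\)-weakly dense subspace of~\(M\). There are an involutive anti-automorphism~\(R\), a flow~\(\tau\), a number \(\nu>0\) and a nonsingular positive operator~\(\delta\) affiliated with~\(M\) with the following properties. Normalise \(\psi=\varphi\circ R\), and let \(\sigma,\sigma'\) be the modular groups of \(\varphi,\psi\). Then \(\tau\) commutes with \(\sigma\), \(\sigma'\) and~\(R\), and
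\begin{gather}
\label{eq:KV1}
 \Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad
 \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad
 \Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta,\\
\label{eq:KV2}
 \Delta(\delta)=\delta\otimes\delta,\qquad
 \sigma_t(\delta)=\nu^t\delta,\qquad
 \tau_t(\delta)=\delta,\qquad R(\delta)=\delta^{-1},\\
\label{eq:KV3}
 [D\psi:D\varphi]_t=\nu^{it^2/2}\delta^{it},\qquad
 \varphi\tau_t=\nu^{-t}\varphi,\qquad
 \Delta R=\chi(R\otimes R)\Delta .
\end{gather}
The dual and the opposite quantum group both have scaling constant~\(\nu^{-1}\).
\end{theorem}

In particular, \(\sigma'_t=\Ad\delta^{it}\circ\sigma_t\). The Haar weights, the scaling group and the modular element of a direct product are the tensor products of those of the factors. Hence scaling constants multiply.

Suppose that \(\nu\ne1\). Comparing~\eqref{eq:KV3} with~\eqref{eq:gauss} for \(h=\log\delta\) and \(\kappa=\log\nu\), we find
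\begin{equation}
\label{eq:conjugate}
 \psi=\varphi\circ\Ad\gamma .
\end{equation}

\subsection{Crossed products by vector groups}

\begin{theorem}[\cite{L1979,H1978}, see also {\cite[Chapter X]{T2003}}]
\label{the:landstad}
Let \(\beta\) be an action of~\(\R^n\) on a von Neumann algebra~\(P\). Let \(v\) be a continuous unitary representation of~\(\R^n\) in~\(P\) with \(\beta_a(v_s)=e^{i\langle a,s\rangle}v_s\).
\begin{enumerate}
\item The fixed point algebra \(P^\beta\) and~\(v\) generate~\(P\). If \(P_0\subseteq P^\beta\) is a von Neumann subalgebra normalised by~\(v\), then \(P_0\) and~\(v\) generate a copy of \(P_0\rtimes\R^n\). On this copy \(\beta\) is the dual action, and its fixed point algebra is~\(P_0\).
\item The formula \(T=\int\beta_a\,da\) defines an operator valued weight from~\(P\) to~\(P^\beta\). The map \(\rho\mapsto\rho\circ T\) is a bijection from the weights on~\(P^\beta\) to the \(\beta\)-invariant weights on~\(P\). The modular group of \(\rho\circ T\) extends that of~\(\rho\).
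\end{enumerate}
\end{theorem}

\subsection{The positive quantum $ax+b$ group}
\label{sec:axb}

This quantum group \(\G_0=(M_0,\Delta_0)\) goes back to Ip~\cite{Ip2013} and rests on~\cite{WZ2002}. It is the rank one case of the quantum Borel groups of~\cite{DSSV2025,DJM2026}. We use only the following facts from these two papers. The algebra~\(M_0\) is generated by nonsingular positive operators \(K,E\) that satisfy
\begin{gather*}
 K^{it}E^{is}=e^{icst}E^{is}K^{it}\quad\text{for some }c\ne0,\\
 \Delta_0(K)=K\otimes K,\qquad
 \Delta_0(E)=(E\otimes1)\boxplus(K\otimes E),
\end{gather*}
where \(\boxplus\) is the form sum. Its scaling constant~\(\nu_0\) is different from~\(1\). By the Stone--von Neumann theorem, \(M_0\cong\Bound(L^2(\R))\), and \(E\) generates a maximal abelian subalgebra.

\begin{lemma}
\label{lem:axb}
The centralizers of both Haar weights of~\(\G_0\) are abelian.
\end{lemma}

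\begin{proof}
The automorphism \(\beta_s=\Ad E^{is}\) fixes~\(E\) and multiplies~\(K\) by a scalar. Hence \(\Delta_0\beta_s=(\Id\otimes\beta_s)\Delta_0\), and right invariance gives \(\psi_0\beta_s=\psi_0\). So the density of~\(\psi_0\) with respect to~\(\Tr\) commutes with~\(E\), and has the form \(f(\log E)\).

Since \(K^{it}\) is group-like, the weight \(\psi_0\circ\Ad K^{it}\) is right invariant. It is therefore a multiple of~\(\psi_0\). Thus every translate of~\(f\) is a multiple of~\(f\), and \(f(x)=Ce^{ax}\) almost everywhere. The weight~\(\psi_0\) is not a trace, because \(\sigma'_t(\delta_0)=\nu_0^t\delta_0\). So \(a\ne0\), and the centralizer of~\(\psi_0\) is generated by~\(E\). The claim for~\(\varphi_0\) follows from~\eqref{eq:conjugate}.
\end{proof}

\section{Anyonic Kac algebras}
\label{sec:anyonic}

Fix \(\nu>0\) with \(\nu\ne1\), and put \(\kappa=\log\nu\). Let \(N\) be a von Neumann algebra with commuting flows \(\theta\) and~\(\eta\). Form the crossed product
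\[
 Q:=N\rtimes_{(\theta,\eta)}\R^2 .
\]
It is generated by~\(N\) and by strongly commuting self-adjoint operators \(A,B\) such that \(\Ad e^{itA}\) and \(\Ad e^{itB}\) restrict to \(\theta_t\) and~\(\eta_t\). The dual action \(\hat\alpha_{a,b}\) fixes~\(N\) and sends \((A,B)\) to \((A+a,B+b)\). We identify the algebra generated by \(A,B\) with \(L^\infty(\R^2)\).

\subsection{The braided tensor product}

Define
\[
 \Omega:=\exp\bigl(i(A\otimes A-B\otimes B)/\kappa\bigr),\qquad
 j_1(x):=x\otimes1,\qquad
 j_2(x):=\Omega^*(1\otimes x)\Omega
\]
for \(x\in N\). Let \(N\boxtimes N\subseteq Q\otimes Q\) be the von Neumann algebra generated by \(j_1(N)\) and \(j_2(N)\). This is the braided tensor product of~\cite{DK2024} for a bicharacter of~\(\R^2\), realised in the regular covariant representation.

The element \(j_2(x)\in L^\infty(\R^2)\otimes N\) is the function
\begin{equation}
\label{eq:j2}
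 (a,b)\longmapsto\theta_{-a/\kappa}\,\eta_{b/\kappa}(x).
\end{equation}
Similarly, \(\Omega j_1(x)\Omega^*\in N\otimes L^\infty(\R^2)\) is the function \((a,b)\mapsto\theta_{a/\kappa}\eta_{-b/\kappa}(x)\). Hence
\[
 N\boxtimes N\subseteq Q\otimes N,\qquad
 \Omega(N\boxtimes N)\Omega^*\subseteq N\otimes Q .
\]
If \(x\) and~\(y\) are eigenvectors of \((\theta,\eta)\) with frequencies \((r,l)\) and \((r',l')\), then~\eqref{eq:j2} gives
\[
 j_1(x)j_2(y)=e^{i(rr'-ll')/\kappa}j_2(y)j_1(x).
\]
The diagonal flows \(\Ad(e^{itA}\otimes e^{itA})\) and \(\Ad(e^{itB}\otimes e^{itB})\) preserve \(N\boxtimes N\). They act as \(\theta_t\) and~\(\eta_t\) on both copies of~\(N\).

\begin{lemma}
\label{lem:fixed}
The algebra \(N\boxtimes N\) consists of the elements of \(Q\otimes Q\) that are fixed by
\[
 \Id\otimes\hat\alpha_{a,b}\qquad\text{and}\qquad
 \hat\alpha_{a,b}\otimes\Ad e^{i(aA-bB)/\kappa}
 \qquad\text{for all }a,b\in\R .
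\]
\end{lemma}

\begin{proof}
The fixed point algebra of the first action is \(Q\otimes N\). The second action preserves \(Q\otimes N\). It fixes \(j_1(N)\), and by~\eqref{eq:j2} it fixes \(j_2(N)\). The unitaries \(v_{s,t}=e^{i(sA+tB)}\otimes1\) are eigenvectors for it, as required in Theorem~\ref{the:landstad}. They normalise \(j_1(N)\) and commute with \(j_2(N)\).

Now \(\Ad\Omega^*\) is an automorphism of \(L^\infty(\R^2)\otimes N\) that fixes \(L^\infty(\R^2)\otimes1\). So \(v\) and \(j_2(N)\) generate \(L^\infty(\R^2)\otimes N\), and hence \(v\) and \(N\boxtimes N\) generate \(Q\otimes N\). Theorem~\ref{the:landstad}(1) finishes the proof.
\end{proof}

\subsection{Comultiplications and invariant traces}

Let \(\Gamma\colon N\to N\boxtimes N\) be an injective homomorphism that is equivariant for both flows. Apply Theorem~\ref{the:landstad}(1) to the action \(\Id\otimes\hat\alpha\) and the subalgebra \(\Gamma(N)\). It shows that \(\Gamma\) extends uniquely to an injective homomorphism
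\[
 \tilde\Gamma\colon Q\to Q\otimes Q,\qquad
 \tilde\Gamma(e^{i(sA+tB)})=e^{i(sA+tB)}\otimes e^{i(sA+tB)} .
\]
We call \(\Gamma\) \emph{coassociative} if \(\tilde\Gamma\) is. This is the usual condition \((\Gamma\boxtimes\Id)\Gamma=(\Id\boxtimes\Gamma)\Gamma\). Indeed, \(N\boxtimes N\boxtimes N\) is generated by the three copies of~\(N\) given by \(x_1\), \(\Omega_{12}^*x_2\Omega_{12}\) and \(\Omega_{13}^*\Omega_{23}^*x_3\Omega_{23}\Omega_{13}\). On \(N\boxtimes N\), the maps \(\tilde\Gamma\otimes\Id\) and \(\Id\otimes\tilde\Gamma\) then restrict to \(\Gamma\boxtimes\Id\) and \(\Id\boxtimes\Gamma\).

Let \(p_n\) be the spectral projection of~\(A\) for \([-n,n]\). Let \(\mathcal S\) be the set of \(\omega\in Q_*^+\) that are supported by some~\(p_n\).

\begin{definition}
\label{def:anyonic}
An \emph{anyonic Kac algebra} with parameter~\(\nu\) is a tuple \((N,\tr,\theta,\eta,\Gamma)\), with \(N,\theta,\eta\) as above, that satisfies the following conditions.
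\begin{enumerate}
\item \(\tr\) is a trace on~\(N\) with \(\tr\circ\theta_t=\nu^t\tr\) and \(\tr\circ\eta_t=\tr\).
\item \(\Gamma\colon N\to N\boxtimes N\) is an equivariant, coassociative, injective homomorphism.
\item \(\tr\) is \emph{left and right invariant}: for all integrable \(x\in N_+\) and all \(\omega\in\mathcal S\),
\begin{align}
\label{eq:left}
 \tr\bigl((\omega\otimes\Id)\Gamma(x)\bigr)&=\omega(e^{-A})\tr(x),\\
\label{eq:right}
 \tr\bigl((\Id\otimes\omega)(\Omega\Gamma(x)\Omega^*)\bigr)&=\omega(e^{A})\tr(x).
\end{align}
\end{enumerate}
An \emph{isomorphism} is a \(^*\)-isomorphism that intertwines the flows and the comultiplications and preserves the trace up to a scalar.
\end{definition}

The factors \(e^{\mp A}\) come from the braiding. By~\eqref{eq:j2}, condition~\eqref{eq:left} says that integrating over the second leg gives the same result for \(\Gamma(x)\) as for \(j_2(x)\). Likewise, \eqref{eq:right} says that integrating over the first leg gives the same result for \(\Gamma(x)\) as for \(j_1(x)\). With trivial braiding these would be the ordinary invariance conditions.

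\section{From the braided algebra to its crossed product}
\label{sec:dictionary}

Throughout this section, \((N,\tr,\theta,\eta)\) satisfies condition~(1) of Definition~\ref{def:anyonic}. Put
\[
 h:=A+B,\qquad u_s:=e^{ish/\kappa},\qquad
 \sigma_t:=\hat\alpha_{0,\kappa t},\qquad
 \varepsilon_c:=\hat\alpha_{c,-c} .
\]
Let \(M\subseteq Q\) be generated by~\(N\) and~\(h\). We have \(\sigma_t(h)=h+\kappa t\) and \(\varepsilon_c(h)=h\). So Theorem~\ref{the:landstad}(1) gives
\[
 M=N\rtimes_{\theta\eta}\R,\qquad M^\sigma=N,\qquad Q^\varepsilon=M .
\]

Let \(T=\int\sigma_t\,dt\) on~\(M\), and put \(\varphi:=\tr\circ T\). The map \(T\) commutes with \(\Ad e^{ish}\), so \(\varphi\circ\Ad e^{ish}=\nu^s\varphi\). By~\eqref{eq:eigen} and Theorem~\ref{the:landstad}(2), the modular group of~\(\varphi\) is \(\sigma|_M\). On~\(M\) we also define
\[
 \tau_t:=\Ad e^{-itA},\qquad
 \sigma'_t:=\Ad e^{ith}\circ\sigma_t,\qquad
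 \psi:=\varphi\circ\Ad\gamma,
\]
with \(\gamma=\exp(ih^2/2\kappa)\). Then \(\varphi\tau_t=\nu^{-t}\varphi\). Finally, let
\[
 Z:=\exp(-iA\otimes h/\kappa),\qquad Y:=\exp(ih\otimes h/\kappa).
\]
These unitaries commute with each other and with~\(\Omega\). Expanding \(h=A+B\) gives
\begin{equation}
\label{eq:gaussians}
 \Omega Z=\exp(-ih\otimes B/\kappa)=\exp(ih\otimes A/\kappa)\,Y^*,
 \qquad ZYZ_{21}=\Omega^* .
\end{equation}

\subsection{Comultiplications}

\begin{proposition}
\label{prop:dictionary}
The formula \(\Gamma(x)=Z\Delta(x)Z^*\) for \(x\in N\) gives a bijection between
\begin{enumerate}
\item equivariant injective homomorphisms \(\Gamma\colon N\to N\boxtimes N\), and
\item injective homomorphisms \(\Delta\colon M\to M\otimes M\) that satisfy~\eqref{eq:KV1} and \(\Delta(u_s)=u_s\otimes u_s\) for all~\(s\).
\end{enumerate}
Moreover, \(\Gamma\) is coassociative if and only if \(\Delta\) is.
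\end{proposition}

\begin{proof}
We first compute \(Z^*(N\boxtimes N)Z\). By Lemma~\ref{lem:fixed}, \(N\boxtimes N\) is the common fixed point algebra of the four flows
\[
 \Id\otimes\varepsilon_c,\qquad
 \Id\otimes\sigma_t,\qquad
 \varepsilon_c\otimes\Ad e^{ich/\kappa},\qquad
 \sigma_t\otimes\Ad e^{-itB} .
\]
The first and the last fix~\(Z\). The second multiplies~\(Z\) by \(e^{-itA}\otimes1\), and the third multiplies it by \(1\otimes e^{-ich/\kappa}\). Hence \(Z^*(N\boxtimes N)Z\) is the common fixed point algebra of
\[
 \Id\otimes\varepsilon_c,\qquad
 \Ad e^{-itA}\otimes\sigma_t,\qquad
 \varepsilon_c\otimes\Id,\qquad
 \sigma_t\otimes\Ad e^{-itB} .
\]
Since \(Q^\varepsilon=M\), this says that
\begin{equation}
\label{eq:straight}
 Z^*(N\boxtimes N)Z
 =(M\otimes M)^{\tau\otimes\sigma}\cap(M\otimes M)^{\sigma\otimes\Ad e^{-i\,\cdot\,B}} .
\end{equation}

On~\(M\) we have \(\Ad e^{-itB}=\Ad e^{-ith}\circ\tau_{-t}\). So, for a homomorphism~\(\Delta\) with \(\Delta(u_s)=u_s\otimes u_s\), the third identity in~\eqref{eq:KV1} is equivalent to
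\begin{equation}
\label{eq:third}
 \Delta\sigma_t=(\sigma_t\otimes\Ad e^{-itB})\Delta .
\end{equation}

Let \(\Delta\) be as in~(2). By~\eqref{eq:KV1} and~\eqref{eq:third}, it maps \(N=M^\sigma\) into the right hand side of~\eqref{eq:straight}. Hence \(\Gamma=\Ad Z\circ\Delta|_N\) takes values in \(N\boxtimes N\). The map \(\Delta\) intertwines \(\Ad e^{itA}\) and \(\Ad e^{ith}\) with their tensor squares, and these fix~\(Z\). So \(\Gamma\) is equivariant.

Conversely, let \(\Gamma\) be as in~(1), and put \(\tilde\Delta=\Ad Z^*\circ\tilde\Gamma\) on~\(Q\). This map sends \(u_s\) to \(u_s\otimes u_s\), and by~\eqref{eq:straight} it sends \(N\) into \(M\otimes M\). So it restricts to a map \(\Delta\colon M\to M\otimes M\). The first identity in~\eqref{eq:KV1} holds because \(\tilde\Delta(e^{itA})=e^{itA}\otimes e^{itA}\). The second identity and~\eqref{eq:third} hold on~\(N\) by~\eqref{eq:straight}. They hold on~\(u_s\) because \(\sigma_t(u_s)=e^{ist}u_s\). Since \(N\) and the~\(u_s\) generate~\(M\), the two constructions are inverse to each other.

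Finally, \((\tilde\Delta\otimes\Id)Z=Z_{13}Z_{23}\) and \((\Id\otimes\tilde\Delta)Z=Z_{12}Z_{13}\). Therefore
\begin{align*}
 (\tilde\Gamma\otimes\Id)\tilde\Gamma
 &=\Ad(Z_{12}Z_{13}Z_{23})\circ(\tilde\Delta\otimes\Id)\tilde\Delta,\\
 (\Id\otimes\tilde\Gamma)\tilde\Gamma
 &=\Ad(Z_{12}Z_{13}Z_{23})\circ(\Id\otimes\tilde\Delta)\tilde\Delta .
\end{align*}
The algebra \(Q\) is generated by~\(M\) and the group-like unitaries~\(e^{itA}\). So \(\tilde\Gamma\) is coassociative if and only if \(\Delta\) is.
\end{proof}

\subsection{Invariant weights}

Let \(c\in\R\). We say that a homomorphism \(\Phi\colon M\to Q\otimes M\) has \emph{exponent}~\(c\) if
\begin{equation}
\label{eq:exponent}
 \varphi\bigl((\omega\otimes\Id)\Phi(y)\bigr)=\omega(e^{cA})\varphi(y)
 \qquad\text{for all }\omega\in\mathcal S\text{ and integrable }y\in M_+ .
\end{equation}
Represent \(Q\) in standard form on a Hilbert space~\(\mathcal K\). Then \(\mathcal S\) consists of the vector functionals~\(\omega_\xi\) with \(\xi\in\bigcup_np_n\mathcal K\).

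If \(c=0\), then~\eqref{eq:exponent} extends to all \(\omega\in Q_*^+\). Indeed, for fixed~\(y\) the left hand side is a lower semicontinuous quadratic form in \(\xi\in\mathcal K\), and it equals \(\varphi(y)\|\xi\|^2\) on a dense subspace. So it is bounded, and the equality holds everywhere.

\begin{lemma}
\label{lem:twist}
Suppose that \(\Phi\) has exponent~\(c\) and that \(\Phi(u_s)=u_s\otimes u_s\) for all~\(s\). Let \(c'\in\R\) and \(U=\exp(ic'A\otimes h/\kappa)\). Then \(\Ad U\circ\Phi\) has exponent \(c+c'\).
\end{lemma}

\begin{proof}
Let \((\mathcal H,\Lambda)\) be the GNS construction of~\(\varphi\), with domain \(\mathcal N_\varphi\) and modular conjugation~\(J\). Since \(\sigma_t(u_d^*)=e^{-idt}u_d^*\), we have
\begin{equation}
\label{eq:rightmult}
 \Lambda(zu_d^*)=e^{d/2}Ju_dJ\Lambda(z)\qquad\text{for }z\in\mathcal N_\varphi,\ d\in\R .
\end{equation}

Fix an orthonormal basis \((f_k)\) of~\(\mathcal K\). For \(X\in Q\otimes M\) and \(\xi\in\mathcal K\), write the operator \(X(\xi\otimes1)\colon\mathcal H\to\mathcal K\otimes\mathcal H\) as \(\sum_kf_k\otimes X_k\), with slices \(X_k\in M\). Then
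\[
 \varphi\bigl((\omega_\xi\otimes\Id)(X^*X)\bigr)=\sum_k\varphi(X_k^*X_k).
\]
When this is finite, put \(\Lambda_\xi(X)=\sum_kf_k\otimes\Lambda(X_k)\). This vector depends only on the operator \(X(\xi\otimes1)\), and does so linearly.

Fix~\(n\). The hypothesis says that \(\|\Lambda_\xi(\Phi(z))\|=\|e^{cA/2}\xi\|\,\|\Lambda(z)\|\) for \(\xi\in p_n\mathcal K\) and \(z\in\mathcal N_\varphi\). Polarising first in~\(\xi\) and then in~\(z\), we obtain an isometry
\[
 V\colon p_n\mathcal K\otimes\mathcal H\to\mathcal K\otimes\mathcal H,\qquad
 V\bigl(e^{cA/2}\xi\otimes\Lambda(z)\bigr)=\Lambda_\xi(\Phi(z)).
\]

Now fix \(\xi\in p_n\mathcal K\) and \(z\in\mathcal N_\varphi\). Approximate \(c'A\) by \(D_m=c'\lfloor mA\rfloor/m\), and put
\[
 X^{(m)}=\Phi(z)\exp(-iD_m\otimes h/\kappa).
\]
Write \(D_mp_n=\sum_jd_jq_j\), a finite sum, where the \(q_j\) are spectral projections of~\(A\) with sum~\(p_n\). Since \(1\otimes u_d^*=\Phi(u_d^*)(u_d\otimes1)\), we have
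\[
 X^{(m)}(\xi\otimes1)=\sum_j\Phi(zu_{d_j}^*)\,(u_{d_j}q_j\xi\otimes1).
\]
The vectors \(u_{d_j}q_j\xi\) lie in \(p_n\mathcal K\). So~\eqref{eq:rightmult} gives
\begin{align*}
 \Lambda_\xi(X^{(m)})
 &=V\sum_je^{cA/2}u_{d_j}q_j\xi\otimes e^{d_j/2}Ju_{d_j}J\Lambda(z)\\
 &=V\bigl(e^{(cA+D_m)/2}e^{iD_mh/\kappa}\otimes1\bigr)
   \exp(-iD_m\otimes JhJ/\kappa)\bigl(\xi\otimes\Lambda(z)\bigr).
\end{align*}
The operators to the right of~\(V\) commute with each other. They converge strongly on \(p_n\mathcal K\otimes\mathcal H\) as \(m\to\infty\), and all of them except \(e^{(cA+D_m)/2}\) are unitary. Hence \(\Lambda_\xi(X^{(m)})\) converges in norm, and its limit~\(\zeta\) satisfies
\[
 \|\zeta\|^2=\omega_\xi(e^{(c+c')A})\,\varphi(z^*z).
\]

On the other hand, \(X^{(m)}\to X:=\Phi(z)U^*\) in the \(\sigma\)-strong\(^*\) topology, and the same holds for the slices. The map \(\Lambda\) is closed for this topology and the norm topology of~\(\mathcal H\). Applying this to each slice shows that \(\Lambda_\xi(X)\) exists and equals~\(\zeta\). Since \(X^*X=U\Phi(z^*z)U^*\), the lemma follows.
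\end{proof}

\begin{lemma}
\label{lem:descent}
Suppose that \(\Phi\sigma_t=(\Id\otimes\sigma_t)\Phi\) for all~\(t\), so that \(\Phi(N)\subseteq Q\otimes N\). Then \(\Phi\) has exponent~\(c\) if and only if
\[
 \tr\bigl((\omega\otimes\Id)\Phi(x)\bigr)=\omega(e^{cA})\tr(x)
 \qquad\text{for all }\omega\in\mathcal S\text{ and integrable }x\in N_+ .
\]
\end{lemma}

\begin{proof}
The normal positive map \(\Phi_\omega=(\omega\otimes\Id)\Phi\) commutes with~\(\sigma\). After extension to the extended positive cones, it therefore commutes with~\(T\). Hence
\[
 \varphi(\Phi_\omega(y))=\tr\bigl(\Phi_\omega(T(y))\bigr)\qquad\text{for }y\in M_+ .
\]

If \(y\) is integrable, then \(T(y)\) is an increasing limit of integrable elements of~\(N_+\). So the condition on~\(N\) implies~\eqref{eq:exponent}.

Conversely, choose a bounded function \(f\ge0\) with \(\int f(\kappa t)\,dt=1\). Then \(T(f(h))=1\). So every \(x\in N_+\) equals \(T(y)\) for \(y=x^{1/2}f(h)x^{1/2}\), and \(\varphi(y)=\tr(x)\). Hence~\eqref{eq:exponent} implies the condition on~\(N\).
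\end{proof}

\begin{proposition}
\label{prop:invariance}
Let \(\Gamma\) and~\(\Delta\) correspond as in Proposition~\textup{\ref{prop:dictionary}}. Then~\eqref{eq:left} holds if and only if \(\varphi\) is left invariant for~\(\Delta\). Similarly, \eqref{eq:right} holds if and only if \(\psi\) is right invariant for~\(\Delta\).
\end{proposition}

\begin{proof}
Left invariance of~\(\varphi\) means that \(\Delta\), viewed as a map into \(Q\otimes M\), has exponent~\(0\). Apply Lemma~\ref{lem:twist} with \(c'=-1\), and with \(c'=1\) for the converse. It shows that this holds if and only if \(\Phi_L:=\Ad Z\circ\Delta\) has exponent~\(-1\). Since \((\Id\otimes\sigma_t)Z=Z(e^{-itA}\otimes1)\), we have
\[
 (\Id\otimes\sigma_t)\Phi_L=\Ad Z\circ(\tau_t\otimes\sigma_t)\Delta=\Phi_L\sigma_t .
\]
As \(\Phi_L|_N=\Gamma\), Lemma~\ref{lem:descent} gives the first claim.

For the second claim, note that \(\Delta(\gamma)=(\gamma\otimes\gamma)Y\). Hence, for \(y\in M\),
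\[
 (\gamma\otimes1)\Delta(\gamma^*y\gamma)(\gamma^*\otimes1)
 =(1\otimes\gamma^*)\,Y^*\Delta(y)Y\,(1\otimes\gamma).
\]
Also \(\psi(\gamma^*y\gamma)=\varphi(y)\) for \(y\ge0\). So \(\psi\) is right invariant if and only if \(\Phi_0:=\chi\circ\Ad Y^*\circ\Delta\) has exponent~\(0\).

By~\eqref{eq:gaussians},
\[
 \Phi_R:=\chi\circ\Ad(\Omega Z)\circ\Delta=\Ad\exp(iA\otimes h/\kappa)\circ\Phi_0 .
\]
So, by Lemma~\ref{lem:twist}, \(\Phi_0\) has exponent~\(0\) if and only if \(\Phi_R\) has exponent~\(1\). By~\eqref{eq:gaussians} again, \((\sigma_t\otimes\Id)(\Omega Z)=\Omega Z(1\otimes e^{-itB})\). Together with~\eqref{eq:third} this gives \((\Id\otimes\sigma_t)\Phi_R=\Phi_R\sigma_t\). Finally, \(\Phi_R(x)=\chi(\Omega\Gamma(x)\Omega^*)\) for \(x\in N\), and Lemma~\ref{lem:descent} applies.
\end{proof}

\section{The main results}
\label{sec:main}

We keep the notation of the last section.

\begin{theorem}
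\label{the:correspondence}
Let \(\nu>0\) with \(\nu\ne1\).
\begin{enumerate}
\item Let \((N,\tr,\theta,\eta,\Gamma)\) be an anyonic Kac algebra with parameter~\(\nu\). Then \(M=N\rtimes_{\theta\eta}\R\) is a locally compact quantum group for the comultiplication
\[
 \Delta(x)=Z^*\Gamma(x)Z\quad(x\in N),\qquad
 \Delta(e^{ith})=e^{ith}\otimes e^{ith} .
\]
Its left Haar weight is the dual weight of~\(\tr\), and its modular element is~\(e^h\). Its scaling group extends \((\theta_{-t})\), and its scaling constant is~\(\nu\).
\item Let \(\G=(M,\Delta)\) be a locally compact quantum group with scaling constant~\(\nu\), and let \(N=M^\sigma\) be the centralizer of its left Haar weight. There is a unique trace~\(\tr\) on~\(N\) with \(\varphi=\tr\circ\int\sigma_t\,dt\). With
\[
 \theta_t=\tau_{-t}|_N,\qquad
 \eta_t=\Ad\delta^{it}\circ\tau_t|_N,\qquad
 \Gamma=\Ad Z\circ\Delta|_N,
\]
the tuple \((N,\tr,\theta,\eta,\Gamma)\) is an anyonic Kac algebra with parameter~\(\nu\).
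\item These constructions are inverse to each other, and they induce a bijection on isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part (1):} By Propositions \ref{prop:dictionary} and~\ref{prop:invariance}, \(\Delta\) is a coassociative injective homomorphism, \(\varphi\) is left invariant and \(\psi\) is right invariant. So \((M,\Delta)\) is a locally compact quantum group.

The modular group of~\(\varphi\) is~\(\sigma\), and \(\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta\). The scaling group satisfies the same identity. So it agrees with~\(\tau\) on all slices \((\Id\otimes\omega)\Delta(y)\), and hence on~\(M\). Since \(\varphi\tau_t=\nu^{-t}\varphi\), the scaling constant is~\(\nu\).

By uniqueness of the right Haar weight, \(\varphi\circ R=c\psi\) for some \(c>0\). Comparing \eqref{eq:gauss} with~\eqref{eq:KV3} gives \(\delta=ce^h\). Both \(\delta\) and~\(e^h\) are group-like, so \(c=1\).

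\textbf{Part (2):} By~\eqref{eq:KV2} we have \(\sigma_t(\delta^{is})=e^{i\kappa st}\delta^{is}\) with \(\kappa\neq0\). So Theorem~\ref{the:landstad} applies to~\(\sigma\). It shows that \(M\) is the crossed product of~\(N\) by \(\Ad\delta^{is}\), with dual action~\(\sigma\). It also shows that \(\varphi=\tr\circ\int\sigma_t\,dt\) for a unique weight~\(\tr\) on~\(N\). The modular group of~\(\tr\) is \(\sigma|_N\), which is trivial. Thus \(\tr\) is a trace.

The flows \(\tau_{-t}\) and \(\Ad\delta^{it}\) commute with each other and with~\(\sigma\). Both scale~\(\varphi\) by~\(\nu^t\), by \eqref{eq:KV3} and~\eqref{eq:eigen}. Hence both preserve~\(N\) and scale~\(\tr\) by~\(\nu^t\). So \((N,\tr,\theta,\eta)\) satisfies condition~(1) of Definition~\ref{def:anyonic}, and \(\theta_t\eta_t=\Ad\delta^{it}|_N\).

We may therefore identify~\(M\) with the algebra of the same name in Section~\ref{sec:dictionary}, by the isomorphism that is the identity on~\(N\) and sends \(\delta^{it}\) to~\(e^{ith}\). This is how \(Z\) is to be read in the statement. The flows \(\sigma,\tau,\sigma'\) of~\(\G\) become those of Section~\ref{sec:dictionary}, as one checks on~\(N\) and on~\(\delta^{it}\). The same holds for~\(\varphi\), and by~\eqref{eq:conjugate} also for~\(\psi\). By \eqref{eq:KV1} and~\eqref{eq:KV2}, \(\Delta\) is as in Proposition~\ref{prop:dictionary}(2). Propositions \ref{prop:dictionary} and~\ref{prop:invariance} now give the remaining axioms.

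\textbf{Part (3):} The identification just made shows that (2) followed by~(1) returns~\(\G\). The description of the modular data in~(1) shows that (1) followed by~(2) returns the given anyonic Kac algebra.

An isomorphism of quantum groups preserves \(\sigma\), \(\tau\) and~\(\delta\), and preserves \(\varphi\) up to a scalar. So it restricts to an isomorphism of anyonic Kac algebras, and it is determined by this restriction. Conversely, an isomorphism of anyonic Kac algebras extends to the crossed products~\(Q\) and preserves \(A\) and~\(B\). This extension restricts to an isomorphism of the quantum groups.
\end{proof}

\subsection{The continuous core}

Let \(\G=(M,\Delta)\) be any locally compact quantum group, with scaling constant~\(\nu\). We now allow \(\nu=1\). The core
\[
 c(M)=M\rtimes_\sigma\R\subseteq M\otimes\Bound(L^2(\R))
\]
is generated by the functions \(q\mapsto\sigma_{-q}(x)\) for \(x\in M\) and by the translations \((\lambda(t)\xi)(q)=\xi(q-t)\). The dual action is given by \(\hat\sigma_s(\lambda(t))=e^{-ist}\lambda(t)\), and it scales the canonical trace by~\(e^{-s}\). If an automorphism~\(\alpha\) of~\(M\) commutes with~\(\sigma\), then \(\alpha\otimes\Id\) restricts to an automorphism~\(\bar\alpha\) of \(c(M)\).

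Let \(\G_0\) be the quantum group of Section~\ref{sec:axb} or its opposite, chosen so that \(\nu\nu_0\ne1\). This is possible because the two choices have reciprocal scaling constants, both different from~\(1\). Put \(\kappa_0=\log\nu_0\).

\begin{theorem}
\label{the:core}
The continuous core \(c(M)\) with its canonical trace is an anyonic Kac algebra with parameter \(\nu\nu_0\) and flows
\[
 \theta_t=\hat\sigma_{-\kappa_0t}\circ\overline{\tau_{-t}},\qquad
 \eta_t=\overline{\Ad\delta^{it}\circ\tau_t}\,.
\]
The quantum group that corresponds to it under Theorem~\textup{\ref{the:correspondence}} is \(\G\times\G_0\). In particular, every locally compact quantum group is a direct factor of the crossed product of an anyonic Kac algebra by a trace-scaling flow.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{the:correspondence}(2) to \(\G\times\G_0\) and identify the result.

Write \(\varphi_0=\Tr(e^X\,\cdot\,)\) on the type~I factor~\(M_0\). By~\eqref{eq:KV2},
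\[
 e^{itX}\delta_0^{is}e^{-itX}=e^{i\kappa_0st}\delta_0^{is}.
\]
The commutant of~\(X\) in~\(M_0\) is abelian by Lemma~\ref{lem:axb}, so this Weyl pair has multiplicity one. We may thus identify \(M_0\) with \(\Bound(L^2(\R))\) in such a way that \(e^{itX}=\lambda(-t)\) and \(\log\delta_0\) is multiplication by \(\kappa_0q\).

The centralizer of \(\varphi\otimes\varphi_0\) is then the fixed point algebra of \(\sigma_t\otimes\Ad\lambda(-t)\). By Takesaki duality \cite[Section X.2]{T2003}, this algebra is \(c(M)\), and the flow is the bidual action. Moreover, the bidual weight of~\(\varphi\) is a multiple of \(\varphi\otimes\Tr\). The canonical trace on \(c(M)\) is the perturbation of the dual weight of~\(\varphi\) by \(1\otimes e^X\). So the weight dual to the canonical trace is a multiple of \(\varphi\otimes\Tr(e^X\,\cdot\,)=\varphi\otimes\varphi_0\). Hence the trace in Theorem~\ref{the:correspondence}(2) is the canonical one, up to a scalar.

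It remains to compute the flows. The centralizer of~\(\varphi_0\) is the copy of \(L^\infty(\R)\) generated by~\(X\), and \(\Ad\delta_0^{it}\) acts on it by translations, which scale its trace by~\(\nu_0^t\). The automorphism \(\Ad\delta_0^{it}\circ\tau^0_t\) commutes with these translations, so it acts as a translation too. It preserves the trace, so it acts trivially. It also fixes~\(\delta_0\). Hence \(\tau^0_{-t}=\Ad\delta_0^{it}\) on~\(M_0\). The two flows of \(\G\times\G_0\) are therefore the restrictions of
\[
 \tau_{-t}\otimes\Ad\delta_0^{it}
 \qquad\text{and}\qquad
 (\Ad\delta^{it}\circ\tau_t)\otimes\Id .
\]
Finally, \(\Id\otimes\Ad\delta_0^{it}\) fixes the copy of~\(M\) in \(c(M)\) and multiplies \(\lambda(s)\) by \(e^{i\kappa_0st}\). So it restricts to \(\hat\sigma_{-\kappa_0t}\).
\end{proof}

\subsection{The coinvolution and the dual}

Like an ordinary Kac algebra, an anyonic Kac algebra has a bounded involution that reverses the comultiplication.

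\begin{proposition}
\label{prop:coinvolution}
Let \((N,\tr,\theta,\eta,\Gamma)\) be an anyonic Kac algebra. There are an involutive \(^*\)-anti-automorphism \(R_N\) of~\(N\) and a \(^*\)-anti-automorphism~\(\Xi\) of \(N\boxtimes N\) such that \(R_N\) preserves~\(\tr\), commutes with \(\theta\) and~\(\eta\), and
\[
 \Xi j_1=j_2R_N,\qquad \Xi j_2=j_1R_N,\qquad \Gamma R_N=\Xi\Gamma .
\]
\end{proposition}

\begin{proof}
Let \(R\) be the unitary antipode of the corresponding quantum group, and put \(R_0=\Ad\gamma\circ R\). Since \(R(h)=-h\), we have \(R(\gamma)=\gamma\), and so \(R_0\) is involutive. By~\eqref{eq:conjugate} it preserves~\(\varphi\), and hence \(R_0\sigma_t=\sigma_{-t}R_0\). It also commutes with \(\tau_t\) and \(\Ad\delta^{it}\). So \(R_N:=R_0|_N\) preserves~\(\tr\) and commutes with both flows.

It follows that \(R_N\) extends to an anti-automorphism~\(\tilde R\) of~\(Q\) with \(\tilde R(A)=-A\) and \(\tilde R(B)=-B\). This extension agrees with~\(R_0\) on~\(M\). The map \(\tilde R\otimes\tilde R\) fixes \(\Omega\) and~\(Z\), and \(\Omega_{21}=\Omega\). So
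\[
 \Xi:=\Ad\Omega^*\circ\chi\circ(\tilde R\otimes\tilde R)
\]
satisfies the first two identities. For \(x\in N\), we use \(\Delta(\gamma)=(\gamma\otimes\gamma)Y\), \eqref{eq:KV3} and~\eqref{eq:gaussians} to get
\begin{align*}
 \Gamma(R_Nx)
 &=\Ad(ZY)\,\chi(\tilde R\otimes\tilde R)\bigl(Z^*\Gamma(x)Z\bigr)\\
 &=\Ad(ZYZ_{21})\,\chi(\tilde R\otimes\tilde R)\Gamma(x)
 =\Xi\Gamma(x).\qedhere
\end{align*}
\end{proof}

Define the \emph{dual} of an anyonic Kac algebra as the centralizer of the left Haar weight of the dual quantum group. Theorem~\ref{the:correspondence} and the biduality theorem of~\cite{KV2000,KV2003} give the following.

\begin{corollary}
The dual of an anyonic Kac algebra with parameter~\(\nu\) is an anyonic Kac algebra with parameter~\(\nu^{-1}\). Its dual is isomorphic to the original one.
\end{corollary}

\subsection{The bosonization}

We now return to the \(\Cst\)-algebraic setting of~\cite{Roy}.

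\begin{corollary}
\label{cor:projection}
Every locally compact quantum group with scaling constant \(\nu\ne1\) has a canonical projection with image~\(\R\). Consequently, it is the bosonization of a braided \(\Cst\)-quantum group over~\(\R\).
\end{corollary}

\begin{proof}
Let \(C\) be the reduced \(\Cst\)-algebra of~\(\G\). By~\cite{KV2000}, \(\delta\) is affiliated with~\(C\), and \(\sigma'\) and~\(\tau\) restrict to norm continuous flows on~\(C\). Put \(\ell_t=\sigma'_t\tau_t\). By \eqref{eq:KV1} and~\eqref{eq:KV2},
\[
 \Delta\ell_t=(\ell_t\otimes\Id)\Delta,\qquad \ell_t(h)=h+\kappa t .
\]
So \(i(f)=f(h/\kappa)\) defines a Hopf \(^*\)-homomorphism from \(\mathrm C_0(\R)\) to~\(C\). The formula \(\Delta_L(x)(t)=\ell_t(x)\) defines a left quantum group homomorphism from \(C\) to \(\mathrm C_0(\R)\otimes C\). These satisfy \(\Delta_L\circ i=(\Id\otimes i)\circ\Delta_\R\).

By \cite[Proposition 2.8]{MRW2017}, such a pair is a projection with image~\(\R\). Since \(\R\) is regular, the correspondence of \cite[Section 5.2]{Roy} between projections and braided \(\Cst\)-quantum groups applies.
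\end{proof}

The von Neumann algebraic kernel of this projection is~\(M^\ell\). Since \(\ell_t=\Ad e^{itB}\circ\sigma_t\), it coincides with~\(N\) when \(\eta\) is trivial. In general it is~\(N\) that carries the invariant trace. This is why Theorem~\ref{the:correspondence} uses a braiding over~\(\R^2\).

\section{Examples}
\label{sec:examples}

\subsection{The anyonic line}
Apply Theorem~\ref{the:core} to the trivial group. We get \(N=L^\infty(\R)\) with an exponential measure, where \(\theta\) is a translation flow and \(\eta\) is trivial. The corresponding quantum group is~\(\G_0\). By~\eqref{eq:j2}, the two copies of~\(\R\) in \(N\boxtimes N\) form a Weyl pair, so \(N\boxtimes N\) is a type~I factor although \(N\) is commutative.

\subsection{Locally compact groups}
Let \(G\) be a second countable locally compact group and \(M=L^\infty(G)\). Then \(\sigma\), \(\tau\) and \(\Ad\delta^{it}\) are trivial. So \(L^\infty(G\times\R)\) is a commutative anyonic Kac algebra, in which \(\theta\) translates the second variable and \(\eta\) is trivial. Its trace is the product of a left Haar measure and an exponential measure. This trace is invariant on both sides even when \(G\) is not unimodular.

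\subsection{Compact quantum groups}
For a compact quantum group we have \(\delta=1\), so \(\eta_t=\overline{\tau_t}\). The second flow on the core is thus trivial exactly when the quantum group is of Kac type. Krajczok and So\l tan~\cite{KS2022} constructed compact quantum groups whose von Neumann algebra is the injective factor of type~\(\mathrm{III}_1\). Their cores are anyonic Kac algebras on the hyperfinite \(\mathrm{II}_\infty\) factor.

\subsection{Quantum groups with nontrivial scaling constant}
The quantum \(az+b\) groups at roots of unity~\cite{W2001,VD2001} and the quantum Borel groups of~\cite{DSSV2025} have \(\nu\neq1\). No auxiliary factor is needed for them. By Theorem~\ref{the:correspondence}, each is the crossed product of the centralizer of its Haar weight, and is determined by the anyonic Kac algebra structure on that centralizer.

\end{document}
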